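\documentclass[pra,aps,preprint]{revtex4}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Validity of mean-field theory through the collapse of
Bose-Einstein condensates with three-body loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The three-dimensional Gross-Pitaevskii equation with attractive
interactions and three-body loss is derived from the many-body master
equation, for times before, during, and after the collapse.
For an initially coherent gas with interactions and losses of range
$\ell$, we prove that the fraction of atoms outside the condensate is at
most $32 e^{2\Lambda t}/(n_*\ell^3)$, where $n_*$ is the density at which
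loss balances attraction.
This bound holds for every trap, atom number, and initial wave function.
The rate $\Lambda$ is explicit, and for a smeared contact interaction we
find its optimal value.
When the range scales with the atom number as $N^{-\beta}$, with
$0<\beta<1/3$, the one-body density matrix converges to the
Gross-Pitaevskii prediction uniformly for all $t\ge0$.
In this limit the remnant, bursts, and jets are mutually coherent, as
suggested by H. Saito and M. Ueda [Phys. Rev. A {\bf 65}, 033624 (2002)].
\end{abstract}

\maketitle

\section{Introduction}

A trapped Bose-Einstein condensate (BEC) collapses when the attraction
between its atoms is strong enough.
This has been observed in ${}^7$Li~\cite{Gerton},
${}^{85}$Rb~\cite{Donley,Altin}, and ${}^{39}$K~\cite{Eigen}.
In the experiment of Donley {\it et al.}~\cite{Donley}, part of the cloud
disappears, part is expelled in bursts and jets, and part survives as a
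remnant.

The standard model of these events is the Gross-Pitaevskii (GP) equation
with an imaginary term for three-body
recombination~\cite{Kagan,SU,Santos,Savage,Altin,Morris}.
Saito and Ueda~\cite{SU} solved it numerically and traced the
observations to a sequence of local implosions.
They interpreted the jets as interference fringes and inferred that the
ejected atoms are coherent.
Their central question was how far mean-field theory can be trusted when
attraction amplifies quantum correlations.
They answered it by comparison with experiment and by the equilibrium
estimate $(n|a|^3)^{1/2}$ of the depletion, where $n$ is the peak density
and $a$ the scattering length.
That estimate does not account for the growth of fluctuations in an
unstable gas.

Quantum corrections to the collapse have since been simulated in the
Hartree-Fock-Bogoliubov and truncated Wigner
approximations~\cite{Wuster05,Wuster07,Dabrowska}, which come without
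rigorous error bounds.
The lossless GP equation has been derived rigorously for repulsive
gases~\cite{ESY}.
There are also derivations for attractive
gases~\cite{Pickl10,NN,Chong,BDN}, but they apply only while the lossless
solution stays regular, and so they end where the collapse begins.
For open systems, Amini and Chalal~\cite{Amini} proved quantitative
mean-field limits at a fixed particle number.
Ginzburg, Rademacher, and De Palma~\cite{Ginzburg} showed that the Hartree
approximation can fail for non-Hermitian Hamiltonians.
Antonelli and Sparber~\cite{AS} proved that the GP equation with
three-body loss has global solutions.
To our knowledge, it has not been proved that these solutions describe the
many-body gas.

In this paper we give such a proof.
We show that three-body loss limits the rate at which quantum fluctuations
can grow, however violent the collapse is.
This yields error bounds that hold through any number of implosions and
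need no bound on the peak density.
The main restriction is that the range of the interactions must exceed the
interatomic distance in the density spikes.

Section~\ref{s:model} sets up the master equation and proves the algebraic
inequality on which the argument rests.
Section~\ref{s:results} derives the error bounds, applies them to the
observables of Ref.~\cite{SU}, and discusses their range of validity.
Section~\ref{s:summary} collects the conclusions.

\section{The master equation with three-body loss and method of proof}
\label{s:model}

We set $\hbar=m=1$ and, as in Ref.~\cite{SU}, neglect two-body loss.
The GP equation is
\begin{equation}\label{GP}
\partial_t\psi=-ih\psi+F(\psi),\qquad
F(z)=-ig|z|^2z-\gamma|z|^4z,
\end{equation}
where $h=-\nabla^2/2+V$, $g=4\pi a$, and $\gamma=K_3/2>0$.

A many-body theory in three dimensions needs a nonzero range $\ell$.
Let $w$ be any function supported in $|\br|\le\ell$ with
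\begin{equation}
0\le w\le\kappa\equiv\ell^{-3},\qquad \int w\,d\br=1,
\end{equation}
and write $w_\bu(\br)=w(\br-\bu)$.
We take the pair potential and the loss kernel to be
\begin{align}
U(\br_1-\br_2)&=G(\br_1-\br_2)\int d\bu\,w_\bu(\br_1)w_\bu(\br_2),\\
W(\br_1,\br_2,\br_3)&=\int d\bu\,w_\bu(\br_1)w_\bu(\br_2)w_\bu(\br_3),
\label{W}
\end{align}
where $G$ is real and even, with $|G|\le g_0$.
We put $g=\int U\,d\br$, so that $|g|\le g_0$.
If $w$ is constant on the ball $|\br|\le\ell$, every bounded, real, even
potential supported in that ball has this form.
We call the case of constant $G=g$ a smeared contact interaction.
We allow $G$ to jump at finitely many times, which covers the switches of
$a$ used to start and interrupt the collapse.

With the Bose field $\hat\Psi$, the master equation for three-body
loss~\cite{Jack} reads
\begin{equation}\label{master}
\partial_t\varrho=-i[\hat H,\varrho]
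+\frac{K_3}{3}\int d\br_1d\br_2d\br_3\,W
\Big(\hat L\varrho\hat L^\dagger
-\tfrac12\{\hat L^\dagger\hat L,\varrho\}\Big).
\end{equation}
Here $\hat H=\sum_jh_j+\sum_{i<j}U(\br_i-\br_j)$ and
$\hat L=\hat\Psi(\br_1)\hat\Psi(\br_2)\hat\Psi(\br_3)$.
On states with a bounded atom number $\hat N$, the interaction and the loss
are bounded operators.
The evolution is therefore well defined on these states, and it extends to
all states by continuity in the trace norm.

For a function $v$, define
\begin{equation}
|v|_\bu^2=\int w_\bu|v|^2d\br,\qquad
G_\bu[v](\br)=\int w_\bu(\br')G(\br-\br')|v(\br')|^2d\br'.
\end{equation}
The mean-field equation of range $\ell$ is
\begin{equation}\label{Hartree}
\partial_t\varphi=-ih\varphi+\int d\bu\,w_\bu F_\bu(\varphi),\qquad
F_\bu(v)=\big(-iG_\bu[v]-\gamma|v|_\bu^4\big)v.
\end{equation}
Its nonlinearity is locally Lipschitz in $L^2$, and the $L^2$ norm
$\|\varphi\|$ does not increase.
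It thus has a unique global solution for every initial value in $L^2$.
Interaction and loss balance at the density $n_*$, with healing length
$\xi$:
\begin{equation}
n_*=g_0/\gamma,\qquad \xi=(g_0n_*)^{-1/2}.
\end{equation}

Following the coherent-state method~\cite{Hepp,RS}, we measure the error
of mean-field theory by
\begin{equation}\label{D}
D_\varphi(t)=\int d\br\,
\av{[\hat\Psi^\dagger(\br)-\varphi^*(\br,t)][\hat\Psi(\br)-\varphi(\br,t)]},
\end{equation}
where $\av{\cdots}$ is the expectation in $\varrho(t)$.
This quantity vanishes for the coherent state of amplitude $\varphi$.
It bounds both $\|\av{\hat\Psi}-\varphi\|^2$ and the mean number of atoms
in modes orthogonal to $\varphi$.

For classical fields, it is well known that nonlinear damping can control
the distance between two solutions by monotonicity~\cite{LP,OY}.
Such arguments use the fact that the density is the squared modulus of the
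field, and they do not apply directly to noncommuting operators.
We therefore treat densities and fields as independent variables and
impose their relation by a Lagrange multiplier, in the manner of the
S-procedure of control theory~\cite{Polik}.

\begin{lemma}\label{lem}
Let $f(x)=-igx-\gamma x^2$.
Suppose that $x,y,\nu\ge0$ and $\mu\in\mathbb R$ satisfy
$2\mu+\gamma(x^2+y^2)\ge0$ and
\begin{equation}
Q\equiv2\nu\mu-g^2+\gamma(2\nu-\gamma)(x^2+y^2)
-(\nu^2-2\nu\gamma+2\gamma^2)xy\ge0.
\end{equation}
Then any two vectors $v_1,v_2$ in a complex Hilbert space obey
\begin{equation}\label{key}
\re\big(v_1-v_2,\,f(x)v_1-f(y)v_2\big)
\le\mu\|v_1-v_2\|^2
+\frac\nu2(y-x)\big(y\|v_1\|^2-x\|v_2\|^2\big).
\end{equation}
\end{lemma}

{\it Proof.}
The right side minus the left side is
$p\|v_1\|^2+q\|v_2\|^2-\re[\zeta\,(v_1,v_2)]$, where
\begin{gather*}
p=\mu+\gamma x^2+\tfrac\nu2y(y-x),\qquad
q=\mu+\gamma y^2+\tfrac\nu2x(x-y),\\
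\zeta=2\mu+\gamma(x^2+y^2)-ig(x-y).
\end{gather*}
We have $p+q=\re\zeta+\nu(x-y)^2/2\ge0$ and
$p-q=(\gamma-\nu/2)(x^2-y^2)$.
These give $4pq-|\zeta|^2=(x-y)^2Q\ge0$, so the Hermitian form is
nonnegative. \hfill$\Box$

We shall use three choices of parameters, each admissible for all
$x\ge0$.

(a) Take $\nu=(3+\sqrt5)\gamma$ and $\mu=\Lambda_0$, where
\begin{equation}\label{L0}
\Lambda_0=\frac{g_0^2}{2\nu}=\frac{3-\sqrt5}{4}\,\frac{g_0^2}{K_3}.
\end{equation}
Since $\nu^2=6\nu\gamma-4\gamma^2$, we get
$Q=g_0^2-g^2+\gamma(2\nu-\gamma)(x-y)^2\ge0$.

(b) For the loss term alone ($g=0$), take $\nu=\gamma$ and
$\mu=-\gamma(x^2+y^2)/4$.
Then $Q=\gamma^2(x-y)^2/2$.

(c) If $y\le Y\le n_*$, take $\nu=(2g_0^2\gamma/Y^2)^{1/3}\ge\gamma$ and
$\mu=3g_0^2/(4\nu)$.
Then $Q\ge g_0^2/2+\nu\gamma x^2-\nu^2Yx\ge g_0^2/2-\nu^3Y^2/(4\gamma)=0$.

Because Eq.~(\ref{key}) holds for every $x\ge0$, the spectral theorem
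allows us to replace $x$ by any bounded nonnegative operator.
We shall replace it by the local density operator.

\section{Results for the many-body dynamics}
\label{s:results}

\subsection{Growth of the depletion}

Let $\Lambda=\Lambda_0$ for a smeared contact interaction, and
$\Lambda=3g_0^2/\gamma$ for a general pair potential.

\begin{theorem}\label{t1}
Let $h$ be any self-adjoint one-body Hamiltonian.
Let $\varrho$ and $\varphi$ solve Eqs.~(\ref{master}) and (\ref{Hartree}),
with $\av{\hat N}\le N_0$ and $\|\varphi\|^2\le N_0$ at $t=0$.
Then for all $t\ge0$,
\begin{equation}\label{main}
D_\varphi(t)\le e^{2\Lambda t}
\Big[D_\varphi(0)+\frac{32N_0}{n_*\ell^3}\Big].
\end{equation}
\end{theorem}

{\it Proof.}
Since $D_\varphi\le4N_0$ at all times, we may assume $\kappa\le n_*/8$.
We may also assume that the atom number is bounded.
Indeed, projecting the initial state onto $\hat N\le M$ and normalizing it
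does not increase $\av{\hat N}$.
As $M\to\infty$, $D_\varphi(0)$ converges, and $D_\varphi(t)$ is lower
semicontinuous in the state.

{\it Step 1: an exact identity.}
Define the local densities and the self-interaction term by
\[
\hat n=\sum_jw_\bu(\br_j),\qquad y=|\varphi|_\bu^2,\qquad
\hat\sigma=\sum_jw_\bu(\br_j)^2,
\]
where the label $\bu$ is suppressed.
The normal-ordered powers of $\hat n$ are sums over distinct atoms, so
\begin{equation}\label{order}
\no{\hat n^2}=\hat n^2-\hat\sigma,\qquad
0\le\hat\sigma\le\kappa\hat n,\qquad
\hat n^3\le\no{\hat n^3}+3\kappa\hat n^2.
\end{equation}
With $\hat G(\br)=\sum_jw_\bu(\br_j)G(\br-\br_j)$, Eq.~(\ref{master})
gives
\begin{align}
\partial_t\av{\hat\Psi(\br)}&=-ih\av{\hat\Psi(\br)}
+\int d\bu\,w_\bu(\br)
\av{[-i\hat G(\br)-\gamma\no{\hat n^2}]\hat\Psi(\br)},\\
\partial_t\av{\hat N}&=-2\gamma\int d\bu\,\av{\no{\hat n^3}}.
\label{number}
\end{align}
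Similarly, $\partial_t\|\varphi\|^2=-2\gamma\int y^3d\bu$.

For each $\bu$, we use the Hilbert space of operator-valued functions with
inner product
$(A,A')=\int w_\bu(\br)\,{\rm Tr}[A(\br)^\dagger A'(\br)]\,d\br$.
Operators act on it by left multiplication.
Put
\[
A(\br)=\hat\Psi(\br)\varrho^{1/2},\qquad
P(\br)=\varphi(\br)\varrho^{1/2},\qquad B=A-P.
\]
Then $D_\varphi=\int d\bu\,\|B\|^2$, and
\begin{equation}\label{moments}
\|A\|^2=\av{\hat n},\qquad (A,\hat nA)=\av{\no{\hat n^2}},\qquad
(P,\hat n^kP)=y\av{\hat n^k}.
\end{equation}
We differentiate
$D_\varphi=\av{\hat N}-2\re(\varphi,\av{\hat\Psi})+\|\varphi\|^2$ in the
interaction picture, where $h$ drops out.
The result is $\dot D_\varphi=2\int d\bu\,(T_1+T_2+T_3)$, with
\begin{align*}
T_1&=\re\big(B,-i\hat GA+iG_\bu[\varphi]P\big),\\
T_2&=-\gamma\re(B,\hat n^2A-y^2P),\\
T_3&=\gamma\re(B,\hat\sigma A).
\end{align*}
By the Schwarz inequality and Eq.~(\ref{order}),
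\begin{equation}\label{T3}
T_3\le\tfrac32\gamma(A,\hat\sigma A)+\tfrac12\gamma(P,\hat\sigma P)
\le\tfrac12\kappa\gamma\av{3\hat n^2+y\hat n}.
\end{equation}

{\it Step 2: smeared contact interactions.}
In this case $T_1+T_2=\re(B,f(\hat n)A-f(y)P)$.
We apply Lemma~\ref{lem} with $x=\hat n$, $v_1=A$, and $v_2=P$.
By Eq.~(\ref{moments}), the multiplier term cancels except for a
commutator:
\begin{equation}\label{mult}
y\big(A,(y-\hat n)A\big)-\big(P,(y-\hat n)\hat nP\big)
=y\av{\hat n^2-\no{\hat n^2}}\le\kappa y\av{\hat n}.
\end{equation}
Hence
\begin{equation}\label{diff0}
\dot D_\varphi\le2\mu D_\varphi
+\kappa\int d\bu\,\av{3\gamma\hat n^2+(\nu+\gamma)y\hat n}.
\end{equation}
Choice (a) and $2y\hat n\le y^2+\hat n^2$ now yield
\begin{equation}\label{diff}
\dot D_\varphi\le2\Lambda D_\varphi
+7\kappa\gamma\int d\bu\,\big(\av{\hat n^2}+\tfrac12y^2\big).
\end{equation}

{\it Step 3: general pair potentials.}
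Choice (b) and Eq.~(\ref{mult}) give
\begin{equation}\label{T2}
T_2\le-\tfrac14\gamma Z+\tfrac12\kappa\gamma y\av{\hat n},\qquad
Z\equiv\big(B,(\hat n^2+y^2)B\big).
\end{equation}
Since $\hat G$ is Hermitian,
$T_1=\re(B,-i(\hat G-G_\bu[\varphi])P)$.
With $\hat b=\hat\Psi-\varphi$ we have
\[
\hat G(\br)-G_\bu[\varphi](\br)=\int d\br'\,w_\bu(\br')G(\br-\br')
\big[\hat\Psi^\dagger(\br')\hat b(\br')
+\varphi(\br')\hat b^\dagger(\br')\big].
\]
Apply each of the two terms to $\varrho^{1/2}$.
After one commutation, the Schwarz inequality bounds their squared
Hilbert-Schmidt norms by $g_0^2(B,(\hat n+\kappa)B)$ and
$g_0^2y(\|B\|^2+\kappa)$, respectively.
Using also $\|B\|^2\le2\av{\hat n}+2y$, we find
\begin{align*}
T_1^2&\le2g_0^2\|B\|^2\,y\big[(B,(\hat n+y+\kappa)B)+\kappa y\big]\\
&\le2g_0^2\|B\|^2\big[\tfrac32Z+\kappa(2y\av{\hat n}+3y^2)\big].
\end{align*}
Therefore
\[
T_1\le\frac{3g_0^2}{\gamma}\|B\|^2+\tfrac14\gamma Z
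+\tfrac16\kappa\gamma(2y\av{\hat n}+3y^2).
\]
When we add Eqs.~(\ref{T3}) and (\ref{T2}), $Z$ cancels.
The source term in $\dot D_\varphi$ is then at most
$\kappa\gamma\int d\bu\,\av{3\hat n^2+\frac83y\hat n+y^2}$, so
Eq.~(\ref{diff}) holds again.

{\it Step 4: integration in time.}
The source is controlled by the fact that at most $N_0$ atoms can be lost.
For $x\ge0$ we have $x^2\le n_*x/6+3x^3/(2n_*)$.
With Eq.~(\ref{order}) and $\kappa\le n_*/8$, this implies
\begin{equation}\label{interp}
7\hat n^2\le16\Big(\frac{n_*}{6}\hat n+\frac{3}{2n_*}\no{\hat n^3}\Big).
\end{equation}
Equation~(\ref{number}) gives
$2\gamma\int_0^\infty dt\int d\bu\,\av{\no{\hat n^3}}\le N_0$.
Since $\Lambda\ge\gamma n_*^2/(6+2\sqrt5)$, it follows that
\[
\gamma\int_0^\infty\!dt\,e^{-2\Lambda t}\!\int\! d\bu\,
\Big\langle\frac{n_*}{6}\hat n+\frac{3}{2n_*}\no{\hat n^3}\Big\rangle
\le\Big(\frac{6+2\sqrt5}{12}+\frac34\Big)\frac{N_0}{n_*}
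\le\frac{13}{8}\frac{N_0}{n_*}.
\]
The same bound holds with $y$ and $y^3$ in place of $\hat n$ and
$\no{\hat n^3}$.
Integrating Eq.~(\ref{diff}) and using $(16+\frac72)\frac{13}{8}<32$, we
obtain Eq.~(\ref{main}). \hfill$\Box$

The proof uses neither the kinetic energy nor the dimension.
It applies equally to the Bose-Hubbard model with on-site three-body loss,
with $\ell^3$ the volume per site.

\subsection{The optimal rate and the role of implosions}

In this subsection the interaction is of the smeared contact type.
We first show that the coefficient $(3-\sqrt5)/4$ cannot be lowered in a
bound of the form (\ref{main}), even if 32 is replaced by a larger
constant.

Suppose that such a bound holds with $\Lambda'=c\,g^2/K_3$.
Take two solutions $\varphi_1,\varphi_2$ of Eq.~(\ref{Hartree}) and rescale
$g\to g/M$, $K_3\to K_3/M^2$, and $\varphi_j\to\sqrt M\varphi_j$.
This leaves $\Lambda'$ and $N_0/n_*$ unchanged.
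Start from the coherent state of amplitude $\sqrt M\varphi_1(0)$.
By Theorem~\ref{t1}, $\av{\hat\Psi}/\sqrt M\to\varphi_1$ as $M\to\infty$.
The supposed bound, applied to $\sqrt M\varphi_2$, then gives
\[
\|\varphi_1(t)-\varphi_2(t)\|\le
e^{\Lambda't}\|\varphi_1(0)-\varphi_2(0)\|.
\]
Differentiate the square of this inequality at $t=0$, with $\varphi_j(0)$
equal to a constant $z_j$ on a large ball and zero outside.
As the radius tends to infinity, we get
\[
\re\big\{(z_1-z_2)^*[F(z_1)-F(z_2)]\big\}\le\Lambda'|z_1-z_2|^2.
\]
Letting $z_2\to z_1$ from the least favorable direction gives
$\Lambda'\ge n\sqrt{g^2+4\gamma^2n^2}-3\gamma n^2$ for every
$n=|z_1|^2$.
For $|g|=g_0$ and $\gamma n^2=\Lambda_0/\sqrt5$, the right side equals
$\Lambda_0$.

This maximal rate is needed only while a density spike is present.
Let $Y(t)=\sup_\bu|\varphi(t)|_\bu^2$ be the peak of the smoothed
mean-field density, and put
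\[
\Lambda(t)=\min\Big\{\Lambda_0,\
\tfrac35g_0n_*\big[Y(t)/n_*\big]^{2/3}\Big\}.
\]
When the second entry is the smaller one, $Y<n_*$ and we may use choice
(c) in Eq.~(\ref{diff0}).
It gives $\mu\le\Lambda(t)$ and $(\nu+\gamma)y\le3g_0$, which adds at most
$3\kappa g_0N_0$ to the source in Eq.~(\ref{diff}).
Repeating Step 4 on $[0,t]$ without the exponential weight, we obtain
\begin{equation}\label{peak}
D_\varphi(t)\le\exp\Big[2\int_0^t\Lambda(s)\,ds\Big]
\Big[D_\varphi(0)+C(1+\Lambda_0t)\frac{N_0}{n_*\ell^3}\Big]
\end{equation}
with an absolute constant $C$.
During the slow contraction that precedes the implosions, $Y\ll n_*$ and
the amplification rate is far below $\Lambda_0$.

\subsection{The limit of contact interactions}

We now pass to Eq.~(\ref{GP}) itself.
Let $V=\sum_j\omega_j^2r_j^2/2$ with $0<\omega_j\le\omega$, where $\omega$
is the largest frequency.
Let $\psi_0$ have finite energy $E_0=(\psi_0,h\psi_0)$.

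We use one external result, due to Antonelli and Sparber~\cite{AS}.
For any real $g$ and any $\gamma>0$, Eq.~(\ref{GP}) has a unique global
solution with initial value $\psi_0$.
The functions $\psi$, $\nabla\psi$, and $\br\psi$ are continuous and
bounded in time with values in $L^2$.
On bounded time intervals they belong to $L^{10/3}_{t,\br}$, and
$\psi\in L^{10}_{t,\br}$.
We apply this result between successive jumps of $g$.

\begin{theorem}\label{t2}
Let $\lambda>\Lambda$ and $\ell\le\xi$.
Let $\varrho$ and $\psi$ solve Eqs.~(\ref{master}) and (\ref{GP}), with
$\av{\hat N}\le N_0$ and $\|\psi\|^2\le N_0$ at $t=0$.
Then for all $t\ge0$,
\begin{equation}\label{local}
D_\psi(t)\le Ce^{2\lambda t}\big[D_\psi(0)+\eta N_0\big],\qquad
\eta=\frac{1}{n_*\ell^3}+\frac{\ell^2E_0}{N_0}.
\end{equation}
The constant $C$ depends only on $\lambda/\Lambda$ and on an upper bound
for $\omega\xi^2$.
\end{theorem}

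{\it Proof.}
Let $\varphi$ solve Eq.~(\ref{Hartree}) with $\varphi(0)=\psi_0$.
Since $D_\psi\le2D_\varphi+2\|\varphi-\psi\|^2$, it suffices by
Theorem~\ref{t1} to prove
\begin{equation}\label{classical}
\|\varphi(t)-\psi(t)\|^2\le C\ell^2E_0e^{2\lambda t}.
\end{equation}
We measure length, time, and density in units of $\xi$, $\xi^2$, and
$n_*$.
This preserves the form of Eq.~(\ref{classical}) and makes $g_0=\gamma=1$
and $\ell\le1$.

{\it Step 1: local inequalities.}
In the space with norm $|\cdot|=|\cdot|_\bu$, write $s=|v_1-v_2|$ and
\[
\Gamma(v_1,v_2)=(1+|v_1|^4+|v_2|^4)s^2.
\]
Up to absolute constants, $\Gamma$ is equivalent to
$(1+|v_2|^4)s^2+s^6$.
For $k=2,4$ we have the identity
\begin{equation}\label{mono}
\re(v_1-v_2,|v_1|^kv_1-|v_2|^kv_2)
=\tfrac12(|v_1|^k+|v_2|^k)s^2
+\tfrac12(|v_1|^k-|v_2|^k)(|v_1|^2-|v_2|^2),
\end{equation}
whose last term is nonnegative.
Fix $\lambda'$ with $\Lambda<\lambda'<\lambda$.
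We claim that, for some $c>0$,
\begin{equation}\label{slack}
\re\big(v_1-v_2,F_\bu(v_1)-F_\bu(v_2)\big)
\le\lambda's^2-c\,\Gamma(v_1,v_2).
\end{equation}
Set aside a small fraction $\theta$ of the loss term and estimate it by
Eq.~(\ref{mono}).
It then suffices to bound the remaining terms by $\Lambda s^2/(1-\theta)$.
For constant $G$, this is Lemma~\ref{lem} with choice (a), $x=|v_1|^2$,
and $y=|v_2|^2$, for which the multiplier term vanishes.
For general $G$, put $\tau^2=|v_1|^4+|v_2|^4$.
The interaction contributes at most $(|v_1|+|v_2|)|v_2|s^2\le2\tau s^2$,
and $2\tau-(1-\theta)\tau^2/2\le2/(1-\theta)$.
This proves Eq.~(\ref{slack}), which also holds for the scalar function
$F$.

Next, $|F_\bu(v_2)-F_\bu(v_3)|\le C[(1+|v_2|^4)s'+s'^5]$ with
$s'=|v_2-v_3|$.
Young's inequality therefore gives
\begin{equation}\label{young}
|v_1-v_2|\,|F_\bu(v_2)-F_\bu(v_3)|
\le\alpha\,\Gamma(v_1,v_2)+C_\alpha\Gamma(v_2,v_3)
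\end{equation}
for every $\alpha>0$.

{\it Step 2: the energy.}
Let $E=(\psi,h\psi)$ and $I=\int(1+|\psi|^4)|\nabla\psi|^2d\br$.
The infinitesimal form of Eq.~(\ref{slack}) for $F$ gives
\[
\dot E=\re(\nabla\psi,\nabla F(\psi))-2\int V|\psi|^6d\br
\le2\lambda'E-cI.
\]
Similar estimates appear in Refs.~\cite{AS,ACS}.
The identity is legitimate because $\nabla F(\psi)$ and $\br F(\psi)$ lie
in the dual Strichartz space $L^{10/7}_{t,\br}$ (see Ref.~\cite{Ozawa}).
It follows that
\begin{equation}\label{energy}
E(t)\le E_0e^{2\lambda t},\qquad
\int_0^\infty e^{-2\lambda t}(E+I)\,dt\le CE_0.
\end{equation}

{\it Step 3: comparison with a smoothed solution.}
The convolution $\tilde\psi=w*\psi$ obeys
\[
\partial_t\tilde\psi=-ih\tilde\psi+w*F(\psi)+iR,\qquad
R=V\tilde\psi-w*(V\psi).
\]
For $|\br-\br'|\le\ell$ we have
$|V(\br)-V(\br')|\le\omega\ell\sqrt{2V(\br')}+\omega^2\ell^2/2$.
Together with $\omega\|\psi\|^2\le2E$, this gives $\|R\|^2\le C\ell^2E$.
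Also $\|\psi-\tilde\psi\|^2\le2\ell^2E$.

For a constant function $z$ we have $\int d\bu\,w_\bu F_\bu(z)=F(z)$.
Thus $\chi=\varphi-\tilde\psi$ satisfies
\begin{align*}
\frac12\frac{d}{dt}\|\chi\|^2
={}&\int d\bu\,\re\big(\chi,F_\bu(\varphi)-F_\bu(\tilde\psi)\big)_\bu
-\re(\chi,iR)\\
&+\re\int d\bu\,d\br'd\br\,w_\bu(\br)w(\br-\br')\chi^*(\br)
\big[F_\bu(\tilde\psi)-F_\bu(\psi(\br'))\big](\br),
\end{align*}
where $\psi(\br')$ is regarded as a constant function of $\br$.
Let ${\rm Av}$ denote the average over the ball of radius $2\ell$ about
$\bu$.
Since $w\le\ell^{-3}$, the last line is at most
\[
C\int d\bu\,{\rm Av}_{\br'}\,|\chi|_\bu\,
|F_\bu(\tilde\psi)-F_\bu(\psi(\br'))|_\bu.
\]
Equations~(\ref{slack}) and (\ref{young}), with $\alpha$ small, now give
\begin{equation}\label{chi}
\frac{d}{dt}\|\chi\|^2\le2\lambda\|\chi\|^2+C\ell^2E
+C\int d\bu\,{\rm Av}_{\br'}\Gamma(\tilde\psi,\psi(\br')).
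\end{equation}

On the support of $w_\bu$ we have
$|\tilde\psi(\br)-z|\le C\,{\rm Av}_{\br''}|\psi(\br'')-z|$.
Jensen's inequality then gives
$\Gamma(\tilde\psi,z)\le C\,{\rm Av}_{\br''}\Gamma(\psi(\br''),z)$.
For scalars, Eq.~(\ref{mono}) with $k=2$ implies
\[
\Gamma(z',z)\le|z'-z|^2+4\big||z'|^2z'-|z|^2z\big|^2.
\]
Apply $\|v(\cdot+{\bf d})-v\|\le|{\bf d}|\,\|\nabla v\|$, with
$|{\bf d}|\le4\ell$, to $v=\psi$ and to $v=|\psi|^2\psi$.
This bounds the last term of Eq.~(\ref{chi}) by $C\ell^2I$.
Integrating with Eq.~(\ref{energy}) and $\|\chi(0)\|^2\le2\ell^2E_0$, we
arrive at Eq.~(\ref{classical}). \hfill$\Box$

\subsection{Counting remnant, burst, and missing atoms}

A state with a definite atom number has $\av{\hat\Psi}=0$, so $D_\psi$ is
not small even for a perfect condensate.
Such states need a number-conserving measure of the error.
Let $\hat a$ annihilate an atom in the mode $e=\psi/\|\psi\|$, and define
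\begin{equation}
\hat N_c=\hat a^\dagger\hat a,\qquad \hat N_\perp=\hat N-\hat N_c,\qquad
\hat\Delta=\hat N_\perp+\big(\hat N_c^{1/2}-\|\psi\|\big)^2.
\end{equation}

\begin{theorem}\label{t3}
In the setting of Theorem~\ref{t2}, suppose that the initial state has
exactly $N=N_0=\|\psi_0\|^2$ atoms, and that
$\av{\hat N_\perp}=\delta N$ at $t=0$.
Then
\begin{equation}\label{fixed}
\av{\hat\Delta}\le CNe^{2\lambda t}\,(\delta+\eta+1/N)^{1/2}.
\end{equation}
Moreover, for every Hermitian one-body operator $O$ with $\|O\|\le1$, the
observable $\hat O=\sum_jO_j$ obeys
\begin{equation}\label{count}
\big\langle[\hat O-(\psi,O\psi)]^2\big\rangle
\le25N\big(\av{\hat\Delta}+1\big).
\end{equation}
\end{theorem}

{\it Proof.}
The Schwarz inequality in the number basis gives
$\hat a+\hat a^\dagger\le\hat N_c^{1/2}+(\hat N_c+1)^{1/2}$.
For $z\ge0$, it follows that
$(\hat N_c^{1/2}-z)^2\le2(\hat a^\dagger-z)(\hat a-z)+1$.
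Hence, in every state,
\begin{equation}\label{DeltaD}
\av{\hat\Delta}\le2D_\psi+1.
\end{equation}

We next embed the initial state $\varrho_0$ in a state with a well-defined
phase.
For the initial mode, let $S=\hat a^\dagger(\hat N_c+1)^{-1/2}$, so that
$S^\dagger S=1$ and $\hat a=S^\dagger\hat N_c^{1/2}$.
Put $S_j=S^j$ for $j\ge0$ and $S_j=(S^\dagger)^{|j|}$ for $j<0$.
For an integer $1\le M\le\sqrt N$, define
\[
\tilde\varrho_0=X\varrho_0X^\dagger,\qquad X=\sum_jc_jS_j,\qquad
c_j=\max\{1-|j|/M,\,0\}.
\]
The terms of $X$ lead to different atom numbers, so
$1\le{\rm Tr}\,\tilde\varrho_0\le\sum_jc_j^2\le M$.

Let $\tilde D$ be the quantity (\ref{D}) for $\psi$ and this unnormalized
state.
The modes orthogonal to $e$ contribute at most $M\delta N$ to
$\tilde D(0)$.
For the mode $e$, write
\[
\hat a-\sqrt N=S^\dagger(\hat N_c^{1/2}-\sqrt N)+\sqrt N(S^\dagger-1).
\]
On the $j$th term, $\hat N_c-N=j-\hat N_\perp$ and $\hat N_\perp\le N$, so
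$(\hat N_c^{1/2}-\sqrt N)^2\le(\hat N_c-N)^2/N\le2+2\hat N_\perp$.
Furthermore, $S^\dagger S_j=S_{j-1}$ and $\sum_j(c_{j+1}-c_j)^2=2/M$.
Altogether,
\[
\tilde D(0)\le M(5\delta N+4)+4N/M.
\]

The master equation and $\hat\Delta$ are invariant under the phase
rotations $e^{i\theta\hat N}$.
In computing ${\rm Tr}[\hat\Delta\tilde\varrho(t)]$ we may thus replace
$\tilde\varrho_0$ by its phase average,
$\sum_jc_j^2S_j\varrho_0S_j^\dagger\ge\varrho_0$.
The evolution preserves positivity, so
$\av{\hat\Delta}\le{\rm Tr}[\hat\Delta\tilde\varrho(t)]$.
Now apply Eq.~(\ref{DeltaD}) and Theorem~\ref{t2} to the normalized
$\tilde\varrho_0$, which has at most $2N$ atoms.
With $s=\delta+\eta+1/N$, we get
\[
\av{\hat\Delta}\le2\tilde D(t)+M\le CNe^{2\lambda t}(Ms+1/M).
\]
For $s\le1$, the choice $M=\lfloor s^{-1/2}\rfloor$ proves
Eq.~(\ref{fixed}).
For $s>1$, it follows from $\hat\Delta\le\hat N+\|\psi\|^2\le2N$.

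Finally, let $q=1-|e\rangle\langle e|$, and let $\hat c$ be the
annihilation operator of the function $qOe$.
Then
\[
\hat O-(\psi,O\psi)=(e,Oe)(\hat N_c-\|\psi\|^2)
+\hat a^\dagger\hat c+\hat c^\dagger\hat a+\sum_j(qOq)_j.
\]
In a state with at most $N$ atoms, the squared norms of the four terms are
at most $4N\av{\hat\Delta}$, $N\av{\hat N_\perp}$,
$N\av{\hat N_\perp+1}$, and $N\av{\hat N_\perp}$.
The triangle inequality gives Eq.~(\ref{count}). \hfill$\Box$

In Ref.~\cite{SU}, the remnant and the burst are the atoms inside and
outside a cylinder about the trap center.
Their numbers are of the form $\hat O$, with $O$ an indicator function.
So are the total number, which determines the number of missing atoms, and
the signal in a pixel of an absorption image.
Equation~(\ref{count}) bounds the deviation of each of them from the GP
value in a single run of the experiment.

\subsection{Coherence of bursts and jets}

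We now take the usual scaling limit.
The trap and $\psi_0/\sqrt N$ are fixed, and
\begin{equation}\label{scaling}
w(\br)=N^{3\beta}w_1(N^\beta\br),\qquad
G(\br)=N^{-1}G_1(N^\beta\br),\qquad K_3\propto N^{-2},
\end{equation}
so that $U(\br)=N^{3\beta-1}U_1(N^\beta\br)$.
Then $\Lambda$, $\xi$, and $\psi/\sqrt N$ do not depend on $N$, and
$\eta=O(N^{3\beta-1}+N^{-2\beta})$.
The product $N|a|$ may exceed the threshold for collapse by any factor.

\begin{corollary}
Let $0<\beta<1/3$, and consider $N$-atom initial states with $\delta\to0$
as $N\to\infty$.
Then the one-body density matrix
$\rho^{(1)}(\br,\br')=\av{\hat\Psi^\dagger(\br')\hat\Psi(\br)}$ satisfies
\begin{equation}\label{uniform}
\lim_{N\to\infty}\ \sup_{t\ge0}\ \frac1N\,
{\rm Tr}\,\Big|\rho^{(1)}(t)-|\psi(t)\rangle\langle\psi(t)|\Big|=0.
\end{equation}
\end{corollary}

{\it Proof.}
Taking the supremum over $O$ in Eq.~(\ref{count}) bounds the trace norm by
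$5[N(\av{\hat\Delta}+1)]^{1/2}$.
Theorem~\ref{t3} thus gives uniform convergence on every interval $[0,T]$.

For later times we use an argument of Antonelli, Carles, and
Sparber~\cite{ACS}.
Let $v=\psi/\sqrt N$.
Splitting space at the radius $L$ gives
$\|v\|^2\le L^{-2}\|\br v\|^2+CL^2\|v\|_{L^6}^2$.
Since $\|\br v\|$ is bounded in time, optimizing $L$ yields
$\|v\|^2\le C\|v\|_{L^6}$.
Hence $\partial_t\|v\|^2\le-c\|v\|^{12}$, and $\|v(t)\|\to0$.
Both atom numbers are nonincreasing, so for $t\ge T$ the normalized trace
norm is at most $\av{\hat N}_{t=T}/N+\|v(T)\|^2$.
This tends to $2\|v(T)\|^2$ as $N\to\infty$, and $T$ is arbitrary.
\hfill$\Box$

Restricting Eq.~(\ref{uniform}) to any region of space or momentum shows
that the density matrix there has rank one, up to $o(N)$ atoms.
Every part of the cloud that carries a finite fraction of the atoms is
therefore coherent, both internally and with every other such part.
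By Eq.~(\ref{count}), the fringes of the GP solution appear at the same
positions in each run, with probability tending to one.
In the limit (\ref{scaling}), this establishes the coherence on which the
interpretation of the jets in Ref.~\cite{SU} relies.

\subsection{The gas parameter and the range of validity}

For a smeared contact interaction with $g_0=4\pi|a|$, the natural small
parameter is
\begin{equation}
\epsilon=\frac{1}{n_*\xi^3}=(4\pi)^{3/2}(n_*|a|^3)^{1/2}.
\end{equation}
For a coherent initial state, Theorem~\ref{t1} reads
\begin{equation}
D_\varphi(t)/N_0\le32\,\epsilon\,(\xi/\ell)^3e^{2\Lambda_0t}.
\end{equation}
This is a dynamical counterpart of the estimate $(n|a|^3)^{1/2}$ of
Ref.~\cite{SU}.
If $\epsilon\le1$ and $E_0/N_0\le\xi^{-2}$, the choice
$\ell=\xi\epsilon^{1/5}$ in Theorem~\ref{t2} gives
\begin{equation}
D_\psi(t)/N_0\le C(n_*|a|^3)^{1/5}e^{2\lambda t},
\end{equation}
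uniformly in the number of atoms.

These results have three limitations.
First, they are useful only for $n_*\ell^3\gg1$, and they assume a loss
kernel of the form (\ref{W}).
The constants $a$ and $K_3$ are thus Born values in an effective theory.
We do not treat microscopic potentials whose range is of order $|a|$.
Second, the bounds do not certify the ${}^{85}$Rb experiment
quantitatively.
The values $a=-30a_0$ and $K_3=2\times10^{-28}\,{\rm cm^6/s}$ of
Ref.~\cite{SU}, with $a_0$ the Bohr radius, give
$n_*|a|^3\simeq6\times10^{-4}$, but $\epsilon\simeq1$ and
$\Lambda_0^{-1}\simeq5\,\mu$s.
Third, our theorems show that the gas follows the GP solution, whatever
that solution does.
That the solution exhibits intermittent implosions and jets remains a
numerical finding of Ref.~\cite{SU}.

\section{Summary}
\label{s:summary}

We have derived the GP equation with three-body loss (\ref{GP}) from the
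master equation (\ref{master}) for an attractive Bose gas in three
dimensions.
The results are the following.
(i) The depletion obeys the explicit bound (\ref{main}) for every trap,
atom number, and time.
(ii) For a smeared contact interaction, the optimal rate in this bound is
$\Lambda_0=(3-\sqrt5)(4\pi\hbar a/m)^2/(4K_3)$, and a smaller rate applies
while the peak density is low.
(iii) The local GP equation is recovered for all initial wave functions of
finite energy, with a quantitative error.
(iv) In the scaling limit with $0<\beta<1/3$, the convergence is uniform
in time, and the fractions of remnant, burst, and missing atoms take their
GP values in single runs.
(v) In the same limit, the remnant, bursts, and jets form a single
coherent matter wave.

The loss that arrests the growth of the density thus also limits the
growth of quantum fluctuations.
Extending the bounds to ranges below the interatomic distance, where
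short-range correlations must be included, is an open problem.

\begin{thebibliography}{99}

\bibitem{Gerton} J. M. Gerton, D. Strekalov, I. Prodan, and R. G. Hulet,
Nature {\bf 408}, 692 (2000).

\bibitem{Donley} E. A. Donley {\it et al.}, Nature {\bf 412}, 295 (2001).

\bibitem{Altin} P. A. Altin {\it et al.}, Phys. Rev. A {\bf 84}, 033632
(2011).

\bibitem{Eigen} C. Eigen {\it et al.}, Phys. Rev. X {\bf 6}, 041058
(2016).

\bibitem{Kagan} Yu. Kagan, A. E. Muryshev, and G. V. Shlyapnikov,
Phys. Rev. Lett. {\bf 81}, 933 (1998).

\bibitem{SU} H. Saito and M. Ueda, Phys. Rev. A {\bf 65}, 033624 (2002).

\bibitem{Santos} L. Santos and G. V. Shlyapnikov, Phys. Rev. A {\bf 66},
011602 (2002).

\bibitem{Savage} C. M. Savage, N. P. Robins, and J. J. Hope, Phys. Rev. A
{\bf 67}, 014304 (2003).

\bibitem{Morris} S. J. Morris {\it et al.}, arXiv:2411.19948.

\bibitem{Wuster05} S. W\"uster, J. J. Hope, and C. M. Savage, Phys. Rev. A
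{\bf 71}, 033604 (2005).

\bibitem{Wuster07} S. W\"uster {\it et al.}, Phys. Rev. A {\bf 75}, 043611
(2007).

\bibitem{Dabrowska} B. J. Dabrowska-W\"uster, S. W\"uster, and
M. J. Davis, New J. Phys. {\bf 11}, 053017 (2009).

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, and H.-T. Yau, Ann. Math.
{\bf 172}, 291 (2010).

\bibitem{Pickl10} P. Pickl, J. Stat. Phys. {\bf 140}, 76 (2010).

\bibitem{NN} P. T. Nam and M. Napi\'orkowski, Adv. Math. {\bf 350}, 547
(2019).

\bibitem{Chong} J. Chong, J. Math. Phys. {\bf 62}, 042106 (2021).

\bibitem{BDN} L. Bo{\ss}mann, C. Dietze, and P. T. Nam, arXiv:2307.00956.

\bibitem{Amini} N. H. Amini and S. Chalal, arXiv:2605.06973.

\bibitem{Ginzburg} M. Ginzburg, S. Rademacher, and G. De Palma,
arXiv:2601.13038.

\bibitem{AS} P. Antonelli and C. Sparber, Commun. Partial Differ. Equ.
{\bf 35}, 2310 (2010); arXiv:0905.3000.

\bibitem{Jack} M. W. Jack, Phys. Rev. Lett. {\bf 89}, 140402 (2002).

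\bibitem{Hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).

\bibitem{RS} I. Rodnianski and B. Schlein, Commun. Math. Phys. {\bf 291},
31 (2009).

\bibitem{LP} V. A. Liskevich and M. A. Perelmuter, Proc. Amer. Math. Soc.
{\bf 123}, 1097 (1995).

\bibitem{OY} N. Okazawa and T. Yokota, J. Math. Anal. Appl. {\bf 267}, 247
(2002).

\bibitem{Polik} I. P\'olik and T. Terlaky, SIAM Rev. {\bf 49}, 371 (2007).

\bibitem{ACS} P. Antonelli, R. Carles, and C. Sparber, Int. Math. Res.
Not. {\bf 2015}, 740 (2015); arXiv:1303.3033.

\bibitem{Ozawa} T. Ozawa, Calc. Var. Partial Differ. Equ. {\bf 25}, 403
(2006).

\end{thebibliography}

\end{document}
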